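\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\tP}{\widetilde P}
\newcommand{\hS}{\widehat S}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\ps}[2]{\langle #1|#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Speed of convergence in the multifractal analysis]{On the speed of convergence in the multifractal analysis of the branching random walk in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
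We determine how fast the averages of an $\R^d$-valued branching random walk can converge on their level sets, almost surely for all levels at once. Without any moment assumption, the branches on which $S_n-n\alpha$ is bounded already have full dimension at every interior level $\alpha$. The Hausdorff measure in that dimension appears at the scale $n^{1/3}$, with a sharp constant given by a Dirichlet eigenvalue. Under suitable moment assumptions we find this constant on the whole closed domain of levels.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The dimension of the set of branches along which a branching random walk has a given average is known in great generality. Our subject is the size of the remainder in this law of large numbers. We first describe the model.

\medskip

Let $(N,X_1,X_2,\ldots)$ be a random element of $\N_+\times(\R^d)^{\N_+}$ with $1<\E(N)\le\infty$. Attach an independent copy $(N_u,X_{u1},X_{u2},\ldots)$ to each finite word $u$ over $\N_+$. The $N_u$ define a Galton--Watson tree $T$, with $n$-th generation $T_n$ and boundary $\partial T$. We write $t_{|n}$ for the prefix of length $n$ of $t$, and $[u]$ for the set of $t\in\partial T$ with prefix $u$. Two branches whose longest common prefix has length $n$ are at distance $e^{-n}$. The walk is $S_n(t)=\sum_{k=1}^nX_{t_{|k}}$, and its level sets are
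$$E(\alpha)=\Big\{t\in\partial T:\ \lim_{n\to\infty}S_n(t)/n=\alpha\Big\}\qquad(\alpha\in\R^d).$$
As usual, we discard the case where some affine hyperplane almost surely contains $X_1,\ldots,X_N$, since it reduces to a lower dimension.

Let $\nu$ be the $\sigma$-finite measure on $\mathcal Y=\R^d\times\N_+$ defined by $\nu(G)=\E\sum_{i=1}^N\mathbf 1_G(X_i,N)$. Points of $\mathcal Y$ are written $y=(x,m)$. Let $\CC$ be the closed convex hull of the support of the $x$-marginal of $\nu$, and set
$$\tP(q)=\log\int e^{\ps qx}d\nu,\qquad \tP^*(\alpha)=\inf_{q\in\R^d}\big(\tP(q)-\ps q\alpha\big),\qquad I=\{\alpha\in\CC:\tP^*(\alpha)\ge0\}.$$
Then $\inte I=\{\alpha\in\inte\CC:\tP^*(\alpha)>0\}$. This is clear if $\tP\equiv\infty$, and otherwise it holds because $\tP^*$ is concave with supremum $\log\E(N)>0$.

\medskip

Attia \cite{A} assumed $\tP$ finite on $\R^d$. He proved that almost surely $\dim E(\alpha)=\tP^*(\alpha)$ for all $\alpha=\nabla\tP(q)\in\inte I$ such that $\sum_ie^{\ps{\cdot}{X_i}}$ has a moment of some order $\gamma>1$ near $q$. Attia and Barral \cite{AB1} removed the moment assumptions and covered all of $I$. They also showed that $E(\alpha)$ has infinite $\tP^*(\alpha)$-dimensional measure when $0<\tP^*(\alpha)<\dim\partial T$. Subsets of $E(\alpha)$ of full dimension obeying Erd\H os--R\'enyi laws are found in \cite{AB2}. For one-dimensional covering numbers, sets defined by $S_n-n\alpha\sim s_n$ are studied in \cite{AK} for a class of sequences $(s_n)$. These works do not give the optimal size of $S_n-n\alpha$.

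For a sequence $a=(a_n)$ in $\R^d$ let
$$F(a)=\Big\{t\in\partial T:\ \sup_n\|S_n(t)-a_n\|<\infty\Big\},$$
and write $F(\alpha)$ when $a_n=n\alpha$. For a Borel set $G\subset\mathcal Y$ let $\tP_G(q)=\log\int_Ge^{\ps qx}d\nu$. Finally put
$$G_R=\{(x,m):\|x\|\le R,\ m\le R\},\qquad h(\alpha)=\sup_{R\in\N_+}\tP_{G_R}^*(\alpha).$$
By Lemma~\ref{convex}, $h=\tP^*$ on $\inte\CC$, and $h=\tP^*$ on $\R^d$ if $\tP$ is finite everywhere. A negative dimension means that the set is empty.

\begin{thm}\label{T1}
With probability $1$, the following hold.
\begin{enumerate}
\item For all $\alpha\in\inte I$ and all sequences $a$ with $a_{n+1}-a_n\to\alpha$, we have $\dim F(a)=\tP^*(\alpha)$.
\item If $\tP$ is finite at one point at least, then $\dim F(\alpha)\le h(\alpha)$ for all $\alpha\in\R^d$, with equality whenever $h(\alpha)>0$.
\end{enumerate}
\end{thm}

Since $F(\alpha)\subset E(\alpha)$, this strengthens the lower bound of \cite{A}, and that of \cite{AB1} on $\inte I$. For Birkhoff sums on subshifts of finite type, sets with bounded remainder are called uniform level sets; see \cite{Liu}.

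\medskip

Theorem~\ref{T1} leaves open the size of the remainder at the levels of dimension $0$, and it says nothing on Hausdorff measure. One result answers both questions. For a positive sequence $g=(g_n)$ let
$$\HH^g(E)=\lim_{l\to\infty}\inf\Big\{\sum_ig_{|u_i|}:\ E\subset\bigcup_i[u_i],\ |u_i|\ge l\Big\}.$$
Call $(s,\beta)$ \emph{admissible} if $s>0$ and $\beta\in\R$, or if $s=0$ and $\beta\ge0$. For such a pair, $\HH^{s,\beta}$ denotes $\HH^g$ with $g_n=\exp(-sn-\beta n^{1/3})$. It is the Hausdorff measure with gauge $r^s\exp(-\beta|\log r|^{1/3})$. In particular $\HH^{s,0}=\HH^s$, and $\HH^0$ is the counting measure.

Let $\DD=\inte\{\tP<\infty\}$. For $q\in\DD$ set
$$\alpha_q=\nabla\tP(q),\qquad s_q=\tP(q)-\ps q{\alpha_q}=\tP^*(\alpha_q),\qquad\Sigma_q=\nabla^2\tP(q),\qquad V_q(x)=-\ps qx.$$
Let $\QQ$ be the interior of the set of $q\in\DD$ such that
\begin{equation}\label{tail}
\omega_q(r):=\E\Big(\mathbf 1_{\{\log N>r\}}\sum_{i=1}^Ne^{\ps q{X_i}-\tP(q)}\Big)=o(r^{-2})\qquad(r\to\infty).
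\end{equation}
The set $\QQ$ contains all the parameters considered in \cite{A}. It equals $\R^d$ if $\tP$ is finite and $\E(N\log^{2+\epsilon}N)<\infty$ for some $\epsilon>0$ (see Section~\ref{remarks}).

Let $\mathcal K$ be the set of nonempty compact convex subsets of $\R^d$, with the Hausdorff metric. For $U\in\mathcal K$, let $\lambda_q(U)$ be the principal Dirichlet eigenvalue of $-\frac12\operatorname{div}(\Sigma_q\nabla)$ in $\inte U$, with $\lambda_q(U)=\infty$ if $\inte U=\emptyset$. For $K\in\mathcal K$ define
$$\theta(q,U)=\min_UV_q-3\lambda_q(U),\qquad\Theta(q,K)=\max_{U\in\mathcal K,\ U\subset K}\theta(q,U),$$
$$E(\alpha,K)=\Big\{t\in\partial T:\ \lim_{n\to\infty}\operatorname{dist}\Big(\frac{S_n(t)-n\alpha}{n^{1/3}},K\Big)=0\Big\}.$$

\begin{thm}\label{T2}
With probability $1$, the following hold.
\begin{enumerate}
\item For all $q\in\QQ$, all $K\in\mathcal K$ and all $\beta$ such that $(s_q,\beta)$ is admissible,
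$$\HH^{s_q,\beta}\big(E(\alpha_q,K)\big)=\begin{cases}\infty&\text{if }\beta\le\Theta(q,K),\\0&\text{if }\beta>\Theta(q,K).\end{cases}$$
\item If $\QQ=\R^d$, then $\HH^{\tP^*(\alpha),\beta}(E(\alpha,\{0\}))=\infty$ for all $\alpha\in I\setminus\nabla\tP(\R^d)$ and all $\beta$ such that $(\tP^*(\alpha),\beta)$ is admissible.
\end{enumerate}
\end{thm}

For $q\in\DD\setminus\{0\}$ and $0<\tau<1$, consider the spherical cap $B_{q,\tau}=\{x:\|x\|\le1,\ V_q(x)\ge\tau\|q\|\}$, and put
$$c_*(\alpha_q)=\min_{0<\tau<1}\Big(\frac{3\lambda_q(B_{q,\tau})}{\tau\|q\|}\Big)^{1/3}.$$
Put $c_*(\alpha_q)=\infty$ for $q=0$. When $\QQ=\R^d$, put $c_*(\alpha)=0$ for $\alpha\in I\setminus\nabla\tP(\R^d)$.

\begin{coro}\label{C1}
Suppose that $\QQ=\R^d$. With probability $1$, for all $\alpha\in I$ and all $c\in[0,\infty)$,
$$\HH^{\tP^*(\alpha)}\Big(\Big\{t\in\partial T:\ \limsup_{n\to\infty}\frac{\|S_n(t)-n\alpha\|}{n^{1/3}}\le c\Big\}\Big)=\begin{cases}0&\text{if }c<c_*(\alpha),\\\infty&\text{if }c\ge c_*(\alpha).\end{cases}$$
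In particular, when $\tP^*(\alpha)=0$, the minimum of this $\limsup$ over $\partial T$ exists and equals $c_*(\alpha)$. If $\QQ\ne\R^d$, the same holds for all $\alpha\in I\cap\nabla\tP(\QQ)$.
\end{coro}

The scale $n^{1/3}$ is well known for the extremal particles of one-dimensional branching processes \cite{FZ,FHS,HR,J,Ma}. For $d=1$ we get $c_*(\alpha_q)=\frac32(3\pi^2\Sigma_q/|q|)^{1/3}$. When $s_q=0$, this is Jaffuel's critical constant for survival under a barrier \cite{J}. Condition \eqref{tail} is modelled on that of Mallein \cite{Ma}. To our knowledge, the Hausdorff measure statements, the case $d\ge2$ and the simultaneity in $\alpha$ are new. Section~\ref{remarks} shows that, without a condition such as \eqref{tail}, no remainder better than $o(n)$ can be guaranteed on $\partial I$.

\section{Proofs}

Put $Y_{ui}=(X_{ui},N_u)$. For $q\in\DD$, let $(\xi_j,M_j)_{j\ge1}$ be independent under $\PP_q$, with law $\nu_q=e^{\ps qx-\tP(q)}\nu$, and let $\hS_n=\sum_{j\le n}(\xi_j-\alpha_q)$. For nonnegative Borel $\Phi$ we have the many-to-one formula
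\begin{equation}\label{mto}
\E\sum_{u\in T_n}\Phi(Y_{u_{|1}},\ldots,Y_{u})=\int\Phi\,d\nu^{\otimes n}=\E_q\Big(e^{ns_q+V_q(\hS_n)}\Phi\big((\xi_j,M_j)_{j\le n}\big)\Big).
\end{equation}
Throughout, $B(z,r)$ is a closed ball and $C$ is a constant which may change from line to line. We need a multidimensional form of Mogul'ski\u\i's estimate \cite{Mo}, including a truncation of $M_j$ as in \cite{Ma}. It is proved in Section~\ref{postponed}.

\begin{prop}\label{small}
Let $q_k\to q$ in $\DD$, $U_k\to U$ in $\mathcal K$, $w_k\to\infty$ and $L_k/w_k^2\to\infty$.
\begin{enumerate}
\item We have
$$\limsup_{k\to\infty}\frac{w_k^2}{L_k}\log\sup_x\PP_{q_k}\big(x+\hS_j/w_k\in U_k,\ 0\le j\le L_k\big)\le-\lambda_q(U).$$
\item Suppose that $q\in\QQ$ and $x_k\to x\in\inte U$. Let $\eta>0$ and let $B'\subset\inte U$ be a ball of positive radius. Let $\pi_k$ be the $\PP_{q_k}$-probability that $x_k+\hS_j/w_k\in U_k$ and $\log M_j\le\eta w_k$ for $1\le j\le L_k$, and that $x_k+\hS_{L_k}/w_k\in B'$. Then
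$$\liminf_{k\to\infty}\frac{w_k^2}{L_k}\log\pi_k\ge-\lambda_q(U).$$
\end{enumerate}
\end{prop}

\subsection{Upper bounds}

\begin{prop}\label{U1}
Suppose that $\tP\not\equiv\infty$. With probability $1$, $\dim F(a)\le h(\alpha)$ for all $\alpha\in\R^d$ and all $a$ with $a_{n+1}-a_n\to\alpha$.
\end{prop}

\begin{proof}
Let $R\in\N_+$ and $G=\{\|x\|\le R\}$. Then $\nu(G)<\infty$, and we may assume $\nu(G)>0$. So $\tP_G$ is finite and continuous, and $\tP_G^*\le h$ by Lemma~\ref{convex}(3). Let $T_n^R$ be the set of $u\in T_n$ all of whose steps have norm at most $R$. By \eqref{mto} and the Borel--Cantelli lemma, almost surely, for all $R$ and all rational $q$,
$$\sum_{u\in T_n^R}e^{\ps q{S_n(u)}}\le n^2e^{n\tP_G(q)}\qquad\text{for large }n.$$
The branches with $\sup_n\|S_n-a_n\|\le R'$ have steps bounded by some $R$. Since $a_n=n\alpha+o(n)$, they are covered by at most $\exp(n(\tP_G(q)-\ps q\alpha)+o(n))$ cylinders of generation $n$. Take the infimum over $q$, and then the union over $R'\in\N_+$.
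\end{proof}

\begin{prop}\label{U2}
With probability $1$, $\HH^{s_q,\beta}(E(\alpha_q,K))=0$ for all $q\in\DD$, $K\in\mathcal K$ and $\beta>\Theta(q,K)$ with $(s_q,\beta)$ admissible.
\end{prop}

\begin{proof}
As in \cite{J}, we stop each branch at an auxiliary barrier. The function $\Theta$ is upper semicontinuous (Section~\ref{dirichlet}). So, given $(q,K,\beta)$, there are a closed rational cube $Q\subset\DD$ containing $q$, a rational polytope $K'$ with $K\subset\inte K'$, and rationals $\gamma$ and $\eta>0$ such that
$$\sup_{p\in Q}\Theta(p,K')\le\gamma,\qquad\gamma+4\eta\le\beta.$$
There are countably many choices of $(Q,K',\gamma,\eta)$, and we fix one.

For $p\in Q$ and $z\ge1$, let $K'_{p,z}=\{x\in K':V_p(x)\ge\gamma+\eta\log z\}$. Choose an integer $\Gamma\ge2$ such that $K'_{p,\Gamma}=\emptyset$ for all $p\in Q$. By the definition of $\Theta$,
\begin{equation}\label{lambdalow}
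\lambda_p(U)\ge\tfrac\eta3\log z\qquad\text{for all }U\in\mathcal K\text{ with }U\subset K'_{p,z}.
\end{equation}
Let $Q_l$ be a $1/l$-net of $Q$ with $O(l^d)$ points. For $p\in Q_l$ and $l\le n\le\Gamma l$, let $\Pi_{l,p,n}$ be the set of $u\in T_n$ such that
$$\frac{S_j(u)-j\alpha_p}{j^{1/3}}\in K'_{p,j/l}\quad(l\le j<n),\qquad V_p\big(S_n(u)-n\alpha_p\big)<\Big(\gamma+\eta\log\frac nl\Big)n^{1/3}.$$
By \eqref{mto},
$$\E\,\#\Pi_{l,p,n}\le\exp\Big(ns_p+\Big(\gamma+\eta\log\frac nl\Big)n^{1/3}\Big)\,\PP_p\big(\hS_j/j^{1/3}\in K'_{p,j/l},\ l\le j<n\big).$$

Cut $[l,n)$ into intervals of length $L=\lfloor l^{5/6}\rfloor$, and ignore the last incomplete one. On the interval starting at time $j$, the last event forces $\hS/j^{1/3}$ to stay in the closed $O(L/l)$-neighborhood of $K'_{p,j/l}$. Along any sequence with $l\to\infty$, $p\to p_0$ and $j/l\to z$, every limit of these neighborhoods in $\mathcal K$ lies in $K'_{p_0,z}$. By compactness, Proposition~\ref{small}(1) and \eqref{lambdalow}, the conditional probability of staying there is therefore at most
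$$\exp\Big(-Lj^{-2/3}\Big(\frac\eta3\log\frac jl-o(1)\Big)\Big),$$
uniformly in $p$, $j$ and the starting point. We multiply these bounds and use
$$\frac13\int_l^nz^{-2/3}\log\frac zl\,dz=n^{1/3}\log\frac nl-3(n^{1/3}-l^{1/3}).$$
This gives $\E\,\#\Pi_{l,p,n}\le\exp(ns_p+(\gamma+3\eta)n^{1/3}+o(l^{1/3}))$, uniformly in $p$ and $n$. Hence, almost surely,
\begin{equation}\label{series}
\sum_{l\ge1}\ \sum_{p\in Q_l}\ \sum_{n=l}^{\Gamma l}\#\Pi_{l,p,n}\;e^{-ns_p-(\gamma+4\eta)n^{1/3}}<\infty.
\end{equation}

Return to $(q,K,\beta)$, and choose $p_l\in Q_l$ within $1/l$ of $q$. For $n\le\Gamma l$, both $n\|\alpha_{p_l}-\alpha_q\|$ and $n|s_{p_l}-s_q|$ are bounded. Let $t\in E(\alpha_q,K)$. For large $l$ we have $(S_j(t)-j\alpha_{p_l})/j^{1/3}\in K'$ for $l\le j\le\Gamma l$. Since $K'_{p_l,\Gamma}=\emptyset$, the branch $t$ has a prefix in some $\Pi_{l,p_l,n}$. So for each $l_0$, the sets $\Pi_{l,p_l,n}$ with $l\ge l_0$ provide a cover of $E(\alpha_q,K)$. Its $\HH^{s_q,\beta}$-sum is at most a constant times a tail of the series \eqref{series}.
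\end{proof}

\subsection{Lower bounds}

We use martingale measures defined by successive approximation of the parameter. This is in the spirit of the inhomogeneous Mandelbrot measures of \cite{AB1}, but our weights are conditioned to confine the walk. The measures are controlled through their energy, as in \cite{Ly}.

A \emph{guide} is a sequence $f=(f_n)_{n\ge0}$ of Borel functions $f_n:\mathcal Y^n\to[0,\infty)$ such that $f_0=1$ and
$$\int f_{n+1}(y_1,\ldots,y_n,y)\,\nu(dy)=f_n(y_1,\ldots,y_n).$$
For $u\in T_n$ we write $f(u)=f_n(Y_{u_{|1}},\ldots,Y_u)$. With $y_n=(x_n,m_n)$, set
$$b_n(f)=\sup_{y_1,\ldots,y_n}m_nf_n(y_1,\ldots,y_n),\qquad\partial T_f=\{t\in\partial T:f(t_{|n})>0\text{ for all }n\}.$$
Let $\partial T_f(v)$ be the same set for the walk restarted at the vertex $v$. The next proposition is also proved in Section~\ref{postponed}.

\begin{prop}\label{key}
Let $\mathcal G$ be a family of guides such that $\{f_n:f\in\mathcal G\}$ has at most $\kappa_n<\infty$ elements for each $n$. Suppose that each $f\in\mathcal G$ comes with a positive sequence $g=g(f)$ satisfying $g_0=1$ and
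\begin{equation}\label{hyp}
g_j\le Cg_n\quad(j\ge n\ge0),\qquad\kappa_nb_n(f)\le Cn^{-9}g_n\quad(n\ge1),
\end{equation}
where $C$ does not depend on $f$. Then, with probability $1$, for every $f\in\mathcal G$ there is $v\in T$ such that $\HH^{g(f)}(\partial T_f(v))=\infty$.
\end{prop}

Adding a finite prefix to a branch does not affect the conditions defining $E(\alpha,K)$, or those defining $F(a)$ when $a$ has bounded increments. It changes $\HH^{s,\beta}$ by a bounded factor only. We therefore ignore $v$ when we apply the proposition.

Our guides are built block by block. We prescribe the conditional density of the steps $y_i$ of each block given the past. Then $f_n$ is the resulting density of $(y_1,\ldots,y_n)$, obtained inside a block by integrating out the later steps. Thus $f_n$ vanishes as soon as a constraint on the first $n$ steps is violated. Suppose that the steps of a block have law $\nu_q$ and are conditioned on an event of probability at least $\pi$. Whether complete or not, this block contributes to $f_n$ a factor at most
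\begin{equation}\label{factor}
\pi^{-1}\prod_ie^{\ps q{x_i}-\tP(q)},
\end{equation}
the product being over its steps $i\le n$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{T1}.}
The upper bounds follow from Proposition~\ref{U1}, since $h\le\tP^*$. (If $\tP\equiv\infty$, the upper bound in (1) is trivial.)

Fix $R\in\N_+$ and an affine subspace $A$ spanned by $G_R$, in the sense of Section~\ref{faces}. There are countably many such pairs. Let $\vec A$ be the direction of $A$, identified with $\R^{d'}$ through an orthonormal basis. In this proof, $\nu_q$, $\PP_q$, $\alpha_q$ and $s_q$ refer to the restriction of $\nu$ to $G_R\cap A$, and $q\in\vec A$. By Lemma~\ref{convex}, with $A=\R^d$ for part (1) of the theorem, it suffices to prove the following claim.

\smallskip
\emph{Almost surely, $\dim F(a)\ge s_q$ for all $q\in\vec A$ with $s_q>0$ and all sequences $a$ whose increments lie in $A$ and tend to $\alpha_q$.}
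\smallskip

Fix a closed rational cube $Q\subset\vec A$ and a rational $\epsilon>0$. By the central limit theorem and compactness, there is $\pi>0$ such that for all large integers $w$,
$$\PP_p\big(\|\hS_{w^2}/w-x\|_\infty\le1\big)\ge\pi\qquad(p\in Q,\ \|x\|_\infty\le2).$$
Take such a $w$, to be chosen large depending on $Q$ and $\epsilon$, and put $L=w^2$. Fix a rational $p\in Q$ with $s_p>\epsilon$, and let $Z_n=\sum_{i\le n}(x_i-\alpha_p)$.

Call $z=(z_k)_{k\ge0}$ a \emph{route} if $z_k\in\Z^{d'}$, $z_0=0$ and $\|z_{k+1}-z_k\|_\infty\le1$. To each route we associate the following guide. On the block $kL<i\le(k+1)L$, the steps are independent with law $\nu_p$, conditioned on
$$\|Z_{(k+1)L}/w-z_{k+1}\|_\infty\le1.$$
Given the preceding condition, this event has probability at least $\pi$. The steps are bounded, so $\|Z_n\|\le Cn/w+C_w$ where $f_n\neq0$. Also $\kappa_n\le3^{d'(n/L+1)}$. By \eqref{factor},
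$$\log\big(\kappa_nb_n(f)\big)\le-ns_p+Cn/w+C_w,$$
where $C$ depends on neither $w$ nor $p$. Choose $w>C/\epsilon$ and apply Proposition~\ref{key} with $g_n=e^{-n(s_p-\epsilon)}$. Almost surely, for all such $p$ and all routes $z$, the branches with bounded steps on which $S_{kL}-kL\alpha_p-wz_k$ is bounded form a set of dimension at least $s_p-\epsilon$.

Now let $q\in Q$ and $a$ be as in the claim, with $s_q>2\epsilon$. Choose a rational $p\in Q$ with $\|\alpha_p-\alpha_q\|_\infty<1/w$ and $s_p>s_q-\epsilon$. For large $k$, consecutive points of the sequence $(a_{kL}-a_0-kL\alpha_p)/w\in\vec A$ differ by at most $1$ in each coordinate. The same is then true of their integer parts, so this sequence stays within bounded distance of a route. Hence $\dim F(a)\ge s_q-2\epsilon$. Letting $\epsilon\to0$ proves the claim. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{T2}(1).}
The case $\beta>\Theta(q,K)$ is Proposition~\ref{U2}. The maximum defining $\Theta$ is attained, and $\HH^{s,\beta}$ is nonincreasing in $\beta$. So it suffices to show that almost surely
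\begin{equation}\label{goal}
\HH^{s_q,\theta(q,U)}\big(E(\alpha_q,U)\big)=\infty
\end{equation}
for all $q\in\QQ$ and all $U\in\mathcal K$ with nonempty interior such that $(s_q,\theta(q,U))$ is admissible.

\smallskip
\emph{Step 1: a compact set of parameters.}
Fix a closed rational cube $Q\subset\QQ$, a rational ball $B(z,2r)$ and an integer $R$. Let $\mathcal U_R=\{U\in\mathcal K:B(z,2r)\subset U\subset B(0,R)\}$, which is compact. Consider the pairs $(q,U)\in Q\times\mathcal U_R$ such that either $s_q\ge1/R$, or $s_q\ge0$ and $\theta(q,U)\ge0$. Countably many such families contain all the pairs in \eqref{goal}. Within one family, the sequences $g_n=\exp(-ns_q-\theta(q,U)n^{1/3})$ satisfy the first condition of \eqref{hyp} uniformly. All the estimates below are uniform over the family.

Take refining partitions of $Q$ whose $k$-th term has $O(k^{7d})$ cells of diameter $O(k^{-7})$. Take refining partitions of $\mathcal U_R$ whose $k$-th term has at most $k$ cells, with mesh tending to $0$. Pick a representative in each cell, and let $q_k$ and $U^{(k)}$ be the representatives of the $k$-th cells of $q$ and $U$. Put
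$$L_k=(k+1)^6-k^6,\qquad w_k=k^2,\qquad\lambda=\lambda_q(U),\qquad\ell=\min_UV_q.$$
Note that $L_k/w_k^2=6k+O(1)$. By uniform continuity, Proposition~\ref{small}(2), compactness and a diagonal argument in $\eta$, there is a nonincreasing sequence $\epsilon_k\to0$ with $\epsilon_k\ge k^{-1/2}$ such that, for large $k$:
\begin{itemize}
\item[(i)] $|\lambda_{q_k}(U^{(k)})-\lambda|\le\epsilon_k$ and $|\min_{U^{(k)}}V_{q_k}-\ell|\le\epsilon_k$.
\item[(ii)] Let $p\in Q$, $W\in\mathcal U_{3R}$ and $x\in B(z,r)$. With $\PP_p$-probability at least $\exp(-(\lambda_p(W)+\epsilon_k)L_k/w_k^2)$, we have $x+\hS_j/w_k\in W$ and $\log M_j\le\epsilon_kw_k$ for $1\le j\le L_k$, and $x+\hS_{L_k}/w_k\in B(z,r/2)$.
\end{itemize}

To absorb these errors we dilate the domains slightly. Let $\delta_k=\sqrt{\epsilon_k}$, let $\zeta_k$ minimize $V_{q_k}$ on $U^{(k)}$, and set
$$U_k=\zeta_k+(1+\delta_k)(U^{(k)}-\zeta_k).$$
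For large $k$ we have $U_k\in\mathcal U_{3R}$. The dilation leaves $\min V_{q_k}$ unchanged and divides the eigenvalue by $(1+\delta_k)^2$. Since $\lambda$ is bounded away from $0$ and $\epsilon_k=o(\delta_k)$, there are $c>0$ and $k_0$ such that, for $k\ge k_0$,
\begin{equation}\label{gain}
\min_{U_k}V_{q_k}\ge\ell-\epsilon_k,\qquad\lambda_{q_k}(U_k)+\epsilon_k\le\lambda-c\delta_k.
\end{equation}
We enlarge $k_0$ so that (ii) holds and $w_kB(z,r/2)\subset w_{k+1}B(z,r)$ for $k\ge k_0$.

\smallskip
\emph{Step 2: the guides.}
For $k\ge k_0$ put $n_k=k^6-k_0^6$. Block $k$ consists of the times $n_k<i\le n_{k+1}$, and we write $k(i)=k$ for these times. Let
$$Z_n=w_{k_0}z+\sum_{i\le n}\big(x_i-\alpha_{q_{k(i)}}\big).$$
On block $k$, the steps are independent with law $\nu_{q_k}$, conditioned on
$$Z_i\in w_kU_k\ \text{ and }\ \log m_i\le\epsilon_kw_k\quad\text{throughout the block},\qquad Z_{n_{k+1}}\in w_kB(z,r/2).$$
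By induction $Z_{n_k}\in w_kB(z,r)$, so (ii) applies to every block. For $n$ in block $k$, the function $f_n$ depends only on the $k$-th cells of $q$ and $U$. Thus $\kappa_n=O(k^{7d+1})$. Also $n^{1/3}=k^2+O(k)$.

The series $\sum_kL_k\|q_k-q\|$ is bounded, so
\begin{equation}\label{approx}
Z_n=\sum_{i\le n}x_i-n\alpha_q+O(1),\qquad\sum_{i\le n}s_{q_{k(i)}}=ns_q+O(1).
\end{equation}
Since $U_k\to U$, it follows that $\partial T_f\subset E(\alpha_q,U)$.

\smallskip
\emph{Step 3: the size of the weights.}
Let $n$ lie in block $k$, and suppose $f_n\ne0$. We have $\|q_j-q_{j+1}\|\,\|Z_{n_{j+1}}\|=O(j^{-5})$. Summation by parts and \eqref{approx} then give
\begin{equation}\label{abel}
\begin{aligned}
\sum_{i\le n}\big(\ps{q_{k(i)}}{x_i}-\tP(q_{k(i)})\big)&=\sum_{i\le n}\ps{q_{k(i)}}{Z_i-Z_{i-1}}-\sum_{i\le n}s_{q_{k(i)}}\\
&=-V_{q_k}(Z_n)-ns_q+O(1).
\end{aligned}
\end{equation}
By \eqref{gain}, $V_{q_k}(Z_n)\ge(\ell-\epsilon_k)k^2$. The logarithms of the factors $\pi^{-1}$ in \eqref{factor} add up to at most
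$$\sum_{j=k_0}^k(\lambda-c\delta_k)(6j+O(1))=3(\lambda-c\delta_k)k^2+O(k).$$
Finally $\log m_n\le\epsilon_kk^2$. As $\theta(q,U)=\ell-3\lambda$, we obtain
$$\log\big(\kappa_nb_n(f)\big)\le-ns_q-\theta(q,U)n^{1/3}-(3c\delta_k-2\epsilon_k)k^2+O(k).$$
Since $\epsilon_k=o(\delta_k)$ and $\delta_kk^2\ge k^{7/4}$, condition \eqref{hyp} holds. Proposition~\ref{key} gives \eqref{goal}. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{T2}(2).}
By Lemma~\ref{convex}(3), each level in question can be written $\alpha=\nabla\tP_A(q)$. Here $A\ne\R^d$ is one of the countably many affine subspaces spanned by $\mathcal Y$, we have $q\in\vec A$, and $\tP^*(\alpha)=\tP_A(q)-\ps q\alpha$. Fix $A$, a closed rational cube $Q\subset\vec A$ and an integer $\beta\ge0$.

In this proof $\nu_q$, $\alpha_q$ and $s_q$ refer to $\nu|_A$, and $q$ ranges over $\{q\in Q:s_q\ge0\}$. The measure $\nu|_A$ inherits \eqref{tail}, and Proposition~\ref{small} applies to it in $\vec A$. (If $A$ is a point, then $\hS=0$ and the eigenvalue is replaced by $0$.) Choose $R$ such that $G=G_R\setminus A$ has positive $\nu$-measure.

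We insert a few steps outside $A$, at random times. The choice of these times gains more than the confinement costs. Keep $q_k$, $L_k$ and $n_k$ as above, with $k_0$ large, but now take
$$w_k=k^2(\log k)^{-1/8},\qquad\sigma_k=\lceil k(\log k)^{-1/2}\rceil.$$
In block $k$, choose a set of $\sigma_k$ times uniformly among the $L_k$ available. At these times the steps are independent with law $\nu|_G/\nu(G)$. Let $Z_n$ be the sum of the $x_i-\alpha_{q_{k(i)}}$ over the other times $i\le n$. The other $L_k-\sigma_k$ steps of the block have law $\nu_{q_k}$ and are conditioned on
$$\|Z_i\|\le2w_k\ \text{ and }\ \log m_i\le w_k\quad\text{at these steps},\qquad\|Z_{n_{k+1}}\|\le w_k/2.$$
By Proposition~\ref{small}(2), this event has probability at least $\exp(-Ck(\log k)^{1/4})$.

Since $G$ is disjoint from $A$, the steps determine the chosen times. The density of a complete block $j$ therefore contains the additional factor
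$$\binom{L_j}{\sigma_j}^{-1}\le(\sigma_j/L_j)^{\sigma_j}\le\exp\big(-3j(\log j)^{1/2}\big).$$
For an incomplete block, the corresponding factor is the probability of the pattern seen so far, which is at most $1$. Up to the end of block $k$ there are $O(k^2(\log k)^{-1/2})$ steps in $G$. Each of them changes \eqref{approx} and \eqref{abel} by $O(1)$. So for $n$ in block $k$,
$$\log\big(\kappa_nb_n(f)\big)\le-ns_q-\sum_{j=k_0}^{k-1}3j(\log j)^{1/2}+O\big(k^2(\log k)^{1/4}\big).$$
The sum is equivalent to $\frac32k^2(\log k)^{1/2}$, so \eqref{hyp} holds with $g_n=\exp(-ns_q-\beta n^{1/3})$. On $\partial T_f$ we have $\|S_n-n\alpha_q\|=O(w_k)=o(n^{1/3})$. Proposition~\ref{key} concludes the proof. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{C1}.}
The set in the statement is $E(\alpha,B(0,c))$. For $\alpha\notin\nabla\tP(\R^d)$, use Theorem~\ref{T2}(2). For $\alpha=\alpha_q$, use Theorem~\ref{T2}(1) with $\beta=0$. By scaling, $\Theta(q,B(0,c))\ge0$ if and only if some convex body $U\subset B(0,1)$ satisfies $c^3\min_UV_q\ge3\lambda_q(U)$. This is impossible for $q=0$. For $q\ne0$, such a $U$ has $\min_UV_q=\tau\|q\|$ with $0<\tau<1$, and it may be replaced by the larger set $B_{q,\tau}$. So the condition is $c\ge c_*(\alpha_q)$. The minimum defining $c_*$ is attained because the ratio is continuous in $\tau$ and tends to $\infty$ at both ends. \qed

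\subsection{Proofs of Propositions~\ref{small} and~\ref{key}}\label{postponed}

\mbox{}

\medskip
\noindent\textbf{Proof of Proposition~\ref{small}.}
The third moments of $\xi_1$ under $\PP_{q_k}$ are bounded. By Donsker's theorem for triangular arrays, $(\hS_{\lfloor\tau w_k^2\rfloor}/w_k)_{\tau\ge0}$ converges in law to a Brownian motion $\mathsf B$ with covariance $\Sigma_q$. Let $\mathsf T_O$ be the exit time of $\mathsf B$ from an open set $O$.

(1) Let $O\supset U$ be bounded, open and convex, and fix $\tau>0$. For large $k$, the sets $U_k$ lie in a fixed compact subset of $O$. The portmanteau theorem, applied along convergent sequences of starting points, gives
$$\limsup_{k\to\infty}\sup_x\PP_{q_k}\big(x+\hS_j/w_k\in U_k,\ 0\le j\le\lceil\tau w_k^2\rceil\big)\le\sup_x\mathbf P_x(\mathsf T_O>\tau).$$
By the Markov property, the $\limsup$ in (1) is at most $\tau^{-1}\log\sup_x\mathbf P_x(\mathsf T_O>\tau)$. Let $\tau\to\infty$ and use \eqref{BM}. Then let $O$ shrink to $U$.

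(2) The function $p\mapsto e^{\tP(p)}\omega_p(r)$ is convex, so on a cube it is bounded by its values at the vertices. Hence \eqref{tail} is uniform on compact subsets of $\QQ$, and
\begin{equation}\label{trunc}
w_k^2\,\PP_{q_k}(\log M_1>\eta w_k)\longrightarrow0.
\end{equation}
Let $H\subset\inte U$ be the union of $B'$ and a small ball centered at $x$. Let $O\supset H$ be open and convex, with $\overline O\subset\inte U$. By convexity, $O\subset U_k$ for large $k$.

Fix $\tau>0$ and cut $[0,L_k]$ into intervals of lengths $(\tau+o(1))w_k^2$. On each of them, require that the rescaled walk stay in $O$ and end in $B'$, and that all the $\log M_j$ be at most $\eta w_k$. By \eqref{trunc}, the last requirement fails with probability $o(1)$. By the portmanteau theorem and the Markov property, the $\liminf$ in (2) is at least
$$\tau^{-1}\log\inf_{x'\in H}\mathbf P_{x'}(\mathsf T_O>\tau,\ \mathsf B_\tau\in\inte B').$$
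Let $\tau\to\infty$ and use \eqref{BM}. Then let $O$ increase to $\inte U$. \qed

\medskip
\noindent\textbf{Proof of Proposition~\ref{key}.}
For $u\in T_n$ and $j\ge n$, let $W_j^f(u)$ be the sum of $f(v)$ over the $v\in T_j$ with prefix $u$. Set
$$(\Delta^f_{n,n})^2=\sum_{u\in T_n}f(u)^2,\qquad(\Delta^f_{n,j})^2=\sum_{u\in T_n}\big(W_j^f(u)-W^f_{j-1}(u)\big)^2\quad(j>n).$$
We first check that
\begin{equation}\label{L2}
\E\big((\Delta_{n,j}^f)^2\big)\le b_j(f)\qquad(j\ge\max(n,1)).
\end{equation}
For $j=n$, this follows from $f(u)\le b_n(f)$ and $\E\sum_{u\in T_n}f(u)=1$. Let $j>n$, and condition on the vectors attached to the words of length less than $j-1$. The variables
$$D_v=\sum_{i=1}^{N_v}f(vi)-f(v)\qquad(v\in T_{j-1})$$
are then independent and centered. Since $\sum_{i\le N_v}f(vi)\le b_j(f)$, the conditional variance of $D_v$ is at most $b_j(f)f(v)$. Now $W_j^f(u)-W_{j-1}^f(u)$ is the sum of the $D_v$ over the $v$ with prefix $u$, and \eqref{L2} follows.

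Both $\Delta^f_{n,j}$ and $b_j(f)$ depend on $f$ only through $f_j$, which takes at most $\kappa_j$ values. Therefore
$$\Xi=\sum_{j\ge1}\frac1{j^3\kappa_j}\sum_{n=0}^j\ \sup_{f\in\mathcal G}\frac{(\Delta_{n,j}^f)^2}{b_j(f)}$$
has finite expectation. By \eqref{hyp}, for all $f\in\mathcal G$ and $j\ge\max(n,1)$,
\begin{equation}\label{chain}
\Delta_{n,j}^f\le\big(\Xi\,j^3\kappa_jb_j(f)\big)^{1/2}\le C\,\Xi^{1/2}g_n^{1/2}j^{-3}.
\end{equation}
So almost surely, for all $f$ and $u$, the limit $\mu_f([u])=\lim_jW_j^f(u)$ exists. These limits are additive, and define a finite measure $\mu_f$ on $\partial T$.

There are only countably many functions $f_n$. Hence, almost surely, $f(u)=0$ forces $f$ to vanish on the descendants of $u$, and $\mu_f$ is carried by $\partial T_f$. The triangle inequality in $\ell^2(T_n)$ and \eqref{chain} give
$$\int\frac{\mu_f([t_{|n}])}{g_n}\,d\mu_f(t)=\frac1{g_n}\sum_{u\in T_n}\mu_f([u])^2\le C\,\Xi\,n^{-4}.$$
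This is summable in $n$, so $\mu_f([t_{|n}])/g_n\to0$ for $\mu_f$-almost every $t$. By Lemma~\ref{mdp}, $\HH^g(\partial T_f)=\infty$ whenever $\mu_f\ne0$.

It remains to deal with positivity. By \eqref{chain} with $n=0$, we can fix $l$ such that $\rho=\sum_{j>l}\sup_f\Delta^f_{0,j}$ has expectation less than $1$. For each of the finitely many values $\varphi$ of $f_l$, let $W^\varphi$ be the common value of $W_l^f(\emptyset)$ over the $f$ with $f_l=\varphi$. These $f$ all satisfy $\mu_f(\partial T)\ge W^\varphi-\rho$. Since $\E(W^\varphi)=1$, the event $\{W^\varphi>\rho\}$ has positive probability. The subtrees rooted at the vertices of $T_n$ are independent copies of the whole tree, and $\#T_n\to\infty$. So almost surely, for each $\varphi$, this event occurs in the subtree of some vertex $v$. \qed

\section{Remarks}\label{remarks}

\begin{enumerate}
\item Suppose that $\tP$ is finite on $\R^d$, so that $\E(N)<\infty$. If $\sum_ie^{\ps q{X_i}}$ has a moment of order $\gamma>1$, H\"older's inequality gives
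$$\omega_q(r)\le C\,\PP(N>e^r)^{1-1/\gamma},$$
which decays exponentially. So $\QQ$ contains the set $\Omega^1$ of \cite{A}. If instead $\E(N\log^{2+\epsilon}N)<\infty$, H\"older's inequality for $\nu$ gives $\omega_q(r)\le Cr^{-(2+\epsilon)/\gamma}$ for all $q$ and all $\gamma>1$. So $\QQ=\R^d$.

\medskip
\item Condition \eqref{tail} cannot be dropped. Suppose that $\E(N)<\infty$, $q\in\DD$ and $s_q=0$. Let $(w_n)$ be positive and nondecreasing, with
$$w_n/\log n\to\infty,\qquad n\,\omega_q(cw_n)/w_n\to\infty\quad\text{for all }c>0.$$
\emph{Then almost surely no branch satisfies $S_n-n\alpha_q=O(w_n)$.}

To see this, fix $c>0$ and put $c'=c\|q\|+1$. Let $\Pi_n$ be the set of $u\in T_n$ with $\|S_n(u)-n\alpha_q\|\le cw_n$. By \eqref{mto}, $\E\,\#\Pi_n\le e^{c\|q\|w_n}$. So the probability that some $u\in\Pi_n$ has $\log N_u>c'w_n$ is at most $\E(N)e^{-w_n}$, which is summable. Consequently, if $t_{|n}\in\Pi_n$ for all $n$, then for large $n$ we have $\log N_{t_{|j-1}}\le c'w_n$ whenever $n/2<j\le n$. By \eqref{mto}, the expected number of vertices of $\Pi_n$ with this property is at most
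$$e^{c\|q\|w_n}\big(1-\omega_q(c'w_n)\big)^{n/2},$$
which tends to $0$. Fatou's lemma gives the assertion.

With $w_n=n^{1/3}$, we see that Corollary~\ref{C1} fails at $\alpha_q$ when $r^2\omega_q(r)\to\infty$. Thus the exponent $2$ in \eqref{tail} is optimal.

Next, let $w_n=o(n)$ be arbitrary. Increasing it, we may assume that it is nondecreasing and at least $\sqrt n$. Let the $X_i$ be independent standard Gaussian vectors, independent of $N$. Then $\omega_q(r)=\E(N;\log N>r)/\E(N)$, which can tend to $0$ as slowly as we wish. Choose $N$ with $\omega_q(w_n^2)\ge\sqrt{w_n/n}$ for large $n$. The assertion then applies at each point of the sphere $\partial I$. So the remainder $o(n)$ of \cite{AB1} cannot be improved on $\partial I$ in general, even when $\tP$ is finite everywhere.

\medskip
\item In Theorem~\ref{T1}(2), $h$ cannot be replaced by $\tP^*$. Take $d=2$ and $N=4$. Let the $X_i$ be independent, equal to $0$ or to $(\xi,1)$ with probability $1/2$ each, where $\xi$ has a Cauchy law. For $\alpha=(\alpha_1,0)$ with $\alpha_1\ne0$ we have $\tP^*(\alpha)=\log2$. However $F(\alpha)=\emptyset$, because a branch with bounded second coordinate has only finitely many nonzero steps.

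\medskip
\item Some finer questions are not settled here. At the levels of Theorem~\ref{T2}(2) we show that $c_*=0$, but we do not find the exact order of the remainder. We do not treat the borderline case where $r^2\omega_q(r)$ tends neither to $0$ nor to $\infty$. Finally, the equality case of Corollary~\ref{C1} concerns an upper limit, and does not decide survival under the exactly critical barrier of \cite{J}.
\end{enumerate}

\section{Appendix}

\subsection{Legendre transforms and faces}\label{faces}
We identify a subset $A$ of $\R^d$ with $A\times\N_+$. For a Borel set $G\subset\mathcal Y$, let $\CC_G$ be the closed convex hull of the support of the $x$-marginal of $\nu|_G$. We say that $G$ \emph{spans} the affine subspace $A$ if $A$ is the affine hull of $\CC_{G\cap A}$. The following facts belong to the theory of exponential families. See \cite{CM}, and also the decomposition of $\partial I$ in \cite{AB2}.

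\begin{lem}\label{convex}
\begin{enumerate}
\item $G$ spans at most countably many affine subspaces.
\item If $\alpha\in\ri\CC_G$, then $\alpha\in\ri\CC_{G\cap G_R}$ for large $R$, with the same affine hull, and $\tP^*_{G\cap G_R}(\alpha)$ increases to $\tP_G^*(\alpha)$.
\item Suppose that $\tP_G$ is finite on $\R^d$ and that $\tP^*_G(\alpha)>-\infty$. There are a subspace $A$ spanned by $G$ and a vector $q\in\vec A$ such that $\alpha\in\ri\CC_{G\cap A}$, $\alpha=\nabla\tP_{G\cap A}(q)$ and
$$\tP_G^*(\alpha)=\tP^*_{G\cap A}(\alpha)=\tP_{G\cap A}(q)-\ps q\alpha.$$
If $\alpha\in\inte\CC_G$, we can take $A=\R^d$. Moreover $\tP_G^*=\sup_R\tP^*_{G\cap G_R}$ on $\R^d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Draw $d+1$ independent points from a probability measure equivalent to $\nu|_G$. Each spanned subspace is their affine hull with positive probability, and these events are disjoint.

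(2) Let $A$ be the affine hull of $\CC_G$. The point $\alpha$ is interior, relative to $A$, to the convex hull of finitely many points of the support. This gives the first assertion. The functions $\phi_R(q)=\tP_{G\cap G_R}(q)-\ps q\alpha$ depend only on the projection of $q$ on $\vec A$. For large $R$ they are continuous and tend to $\infty$ at infinity in $\vec A$. They increase to $\tP_G(q)-\ps q\alpha$. If $\min\phi_R\le c$ for all $R$, then the decreasing compact sets $\{\phi_R\le c\}\cap\vec A$ have a common point, so $\tP^*_G(\alpha)\le c$.

(3) We use induction on the dimension of $\CC_G$. By separation, $\alpha\in\CC_G$. If $\alpha\in\ri\CC_G$, let $A$ be the affine hull of $\CC_G$. As in (2), $\tP_G(q)-\ps q\alpha$ attains its minimum on $\vec A$, and a minimizer has the required properties.

Otherwise there is a vector $e$ such that $\ps e{x-\alpha}\le0$ on $\CC_G$, and such that $H=\{x:\ps e{x-\alpha}=0\}$ does not contain $\CC_G$. By dominated convergence,
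$$\tP_G(q+\tau e)-\ps{q+\tau e}\alpha\longrightarrow\tP_{G\cap H}(q)-\ps q\alpha\qquad(\tau\to\infty).$$
Since $\tP_{G\cap H}\le\tP_G$, this gives $\tP_G^*(\alpha)=\tP^*_{G\cap H}(\alpha)$. The induction hypothesis applies to $G\cap H$. The last assertion follows by applying (2) to $G\cap A$.
\end{proof}

\subsection{The principal Dirichlet eigenvalue}\label{dirichlet}
Recall that
$$\lambda_q(U)=\inf\Big\{\tfrac12\int\ps{\nabla\phi}{\Sigma_q\nabla\phi}:\ \phi\in C_c^\infty(\inte U),\ \int\phi^2=1\Big\}.$$
It is nonincreasing in $U$ and invariant under translations, and $\lambda_q(cU)=c^{-2}\lambda_q(U)$. A convex set close to a convex body lies between two homothetic copies of that body with ratios close to $1$. A convex set close to one with empty interior lies in a thin slab. Hence $(q,U)\mapsto\lambda_q(U)$ is continuous from $\DD\times\mathcal K$ to $(0,\infty]$. By Blaschke's selection theorem, the maximum defining $\Theta$ is attained and $\Theta$ is upper semicontinuous.

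Let $O$ be bounded, open and convex, let $H\subset O$ be compact and nonempty, and let $O'\subset O$ be open and nonempty. The eigenfunction expansion of the Dirichlet heat kernel \cite[Chapter~4]{PS} gives, for Brownian motion with covariance $\Sigma_q$,
\begin{equation}\label{BM}
\lim_{\tau\to\infty}\frac1\tau\log\sup_{x}\mathbf P_x(\mathsf T_O>\tau)=\lim_{\tau\to\infty}\frac1\tau\log\inf_{x\in H}\mathbf P_x(\mathsf T_O>\tau,\ \mathsf B_\tau\in O')=-\lambda_q(\overline O).
\end{equation}

\subsection{Mass distribution principle}

\begin{lem}\label{mdp}
Let $\mu\ne0$ be a finite measure carried by a Borel set $E\subset\partial T$. If $\mu([t_{|n}])/g_n\to0$ for $\mu$-almost every $t$, then $\HH^g(E)=\infty$.
\end{lem}

\begin{proof}
By Egorov's theorem, the convergence is uniform on some $E'\subset E$ with $\mu(E')>0$. Given $\epsilon>0$, every cylinder $[u]$ of large generation that meets $E'$ satisfies $\mu([u])\le\epsilon g_{|u|}$. Hence $\HH^g(E')\ge\mu(E')/\epsilon$.
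\end{proof}

\end{document}
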